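\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Homogeneous coordinate rings from a constant triangle]{Homogeneous coordinate rings of toric varieties\\ from a constant triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid showed that the homogeneous coordinate ring of a smooth polarized toric variety is the Floer cohomology algebra of a sequence of Lagrangians in $(\bC^\star)^n$ with boundary on a level set of the mirror potential. We give a short proof. The Lagrangians are built from the multiples of one convex function, and a linear interpolation reduces every structure constant to the count of a single constant triangle.
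\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Abouzaid \cite{Ab06}, which confirms a prediction of homological mirror symmetry \cite{Kon} for toric varieties. Let $X$ be a smooth projective toric variety of dimension $n\ge1$, and let $A\subset\bZ^n$ be the set of primitive generators of the rays of its fan. An ample line bundle $\cO(1)=\cO(\sum_{v\in A}a_vD_v)$ determines a lattice polytope
\[ Q=\{y\in\bR^n : \ip vy\le a_v \text{ for all } v\in A\}, \]
with one facet $Q_v$ for each $v\in A$. By \cite[Section 3.4]{Ful}, the homogeneous coordinate ring of $X$ is
\begin{equation}\label{ring}
\bigoplus_{j\ge0}H^0(X,\cO(j))=\bigoplus_{j\ge0}\bC^{jQ\cap\bZ^n},\qquad [m]\cdot[m']=[m+m'],
\end{equation}
where $[m]$ stands for the character of weight $-m$.

On the mirror side we take $N=(\bC^\star)^n$ with its standard symplectic form, and put
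\[ W(z)=-1+\sum_{v\in A}t^{-a_v}z^v,\qquad M=W^{-1}(0). \]

\begin{thm}[Abouzaid]\label{main}
For all sufficiently large $t$ there are admissible Lagrangian balls $\cL=\cL(0),\cL(1),\cL(2),\dots$ in $N$, with boundary on $M$, such that $\bigoplus_{j\ge0}HF^0(\cL,\cL(j))$ is an associative algebra under the cup product and is canonically isomorphic to the homogeneous coordinate ring \eqref{ring}. The Floer cohomology in nonzero degrees vanishes.
\end{thm}

The $\cL(j)$ are those of \cite{Ab06} up to isotopy through admissible Lagrangians (Remark \ref{compare}). One value of $t$ serves for all $j$, and $\cO(1)$ need not be replaced by a power. We do not treat the groups with $j<0$, which \cite{Ab06} computes as a supplement to its main theorem.

The paper is organized as follows. Section \ref{floer} sets up Floer cohomology for Lagrangians with boundary on $M$. Section \ref{tropical} constructs a convex function whose gradient takes values in $Q$, and in $Q_v$ near $Q_v$. In Section \ref{local} we discard the small monomials of $W$, and compensate by a Hamiltonian isotopy which preserves the argument of the potential near its zero set. Section \ref{lagrangians} defines the $\cL(j)$ and proves the theorem. The point there is that the lifts to the universal cover which meet are graphs whose defining functions differ by an element of a certain convex cone, and every function in this cone has exactly one interior critical point. Three lifts can therefore be slid to a common point without any intersection being created. After that, the only holomorphic triangle is constant.

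Let us indicate what is borrowed and what is different. The definitions, the labelling of generators by lifts, and the normalization of signs by a connectedness argument come from \cite{Ab06}. So does the plan of localizing $W$ and applying Moser's method, which builds on Mikhalkin \cite{Mik}; see Zhou \cite{Zhou} for another form of the estimate. In \cite{Ab06} the Lagrangians are linear in the interior, so that flat triangles can be counted. They must then be interpolated to admissible ones with no new intersections, with parameters depending on $j$. We need neither linear Lagrangians nor this interpolation. The sequel \cite{Ab09} treats all line bundles. It starts from the constructions of \cite{Ab06} and passes through the comparison of discs with gradient trees \cite{FO} and then through simplicial and \v Cech models.

The closest computations are those of Hanlon \cite[Section 3.4]{Han} and of Abouzaid and Auroux \cite[Section 5]{AA}. Hanlon treats ample line bundles using monomially admissible Lagrangians, twisted by smoothed support functions. This requires a monomial division adapted to the fan, whose existence for the standard symplectic form is left open in \cite{Han}, and the passage to Lagrangians with boundary on $M$ relies on \cite{Ab06,Ab09}. Abouzaid and Auroux, also with monomial admissibility, use convex Hamiltonians and reduce a count of discs to a constant map. We take both of these ideas from them. What we add is Lemma \ref{twist}, which needs no adaptedness hypothesis, the form of Moser's argument in Proposition \ref{moser}, and the cone of Section \ref{cone}. Together they make the argument work directly for Lagrangians with boundary on the complex hypersurface. No result from these papers is used in the proof. Its only substantial input is the standard analysis of exact Lagrangian Floer theory, recalled in Section \ref{standard}.

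\section{Floer cohomology for Lagrangians with boundary on $M$}\label{floer}

\subsection{Admissible Lagrangians}
Write $z=e^{w}$ with $w=u+i\theta$, so that $N=\bR^n\times(\bR/2\pi\bZ)^n$ has universal cover $\bC^n$ and $\omega=\sum du_k\wedge d\theta_k$. Norms are Euclidean in these coordinates. Let $\gamma_\alpha\subset\bC$ be the ray $-e^{i\alpha}[0,\infty)$.

\begin{defin}
A compact exact Lagrangian $L\subset N$ is \emph{admissible with angle $\alpha$} if $L\cap M=\partial L$, the differential $dW$ is nonzero along $\partial L$, and $W$ maps a neighbourhood of $\partial L$ in $L$ into $\gamma_\alpha$. A pair with angles $\alpha,\beta$ is \emph{positive} if $0<\beta-\alpha<\pi/2$.
\end{defin}

A Lagrangian contained in a real hypersurface is tangent to its characteristics, and the characteristics of $W^{-1}(e^{i\alpha}\bR)$ are the horizontal lifts of the line $e^{i\alpha}\bR$. So near its boundary $L$ is the parallel transport of $\partial L$ along $\gamma_\alpha$, as required in \cite{Ab06}.

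Almost complex structures are compatible with $\omega$, may depend on the point of the domain, and are standard outside a compact subset of $N\setminus M$. A finite energy holomorphic strip or triangle is \emph{admissible} if it avoids $M$, corners included. This is an open condition.

For a positive pair of graded spin Lagrangians which are transverse away from $M$, the complex $CF^*(L_0,L_1)$ is generated over $\bC$ by $(L_0\cap L_1)\setminus M$. Its differential counts admissible strips. The cup product
\[ CF^*(L_0,L_1)\otimes CF^*(L_1,L_2)\to CF^*(L_0,L_2) \]
counts admissible triangles with $L_0,L_1,L_2$ in counterclockwise order along the boundary. Pairs which are not positive are first made positive by an isotopy through admissible Lagrangians that fixes their boundaries.

\subsection{Standard facts}\label{standard}
We use the following results on exact Lagrangians. They hold for curves confined to a compact set that misses the boundaries of the Lagrangians.
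\begin{enumerate}
\item[(F1)] There is no bubbling. Hence curves of bounded energy have uniformly bounded derivatives, for a metric on the domain with strip-like ends. When the Lagrangians are transverse, a sequence of such curves has a subsequence converging up to the breaking of strips. Nonconstant curves are regular for generic almost complex structures. The same statements hold in one-parameter families. See \cite[Sections 8 and 9]{SeiBook} and \cite{FHS}.
\item[(F2)] A transverse intersection point $x$ has a degree $|x|$ and an orientation line $o_x$. These are determined by the two tangent spaces with their gradings and spin structures, and vary continuously with them. A triangle with inputs $x,x'$ and output $x''$ has index $|x''|-|x|-|x'|$. Once the three lines are oriented, a regular triangle of index $0$ has a sign. The moduli space of a regular one-parameter family is then oriented, compatibly with the signs at its two ends. See \cite[Sections 11 and 12]{SeiBook}.
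\end{enumerate}

\subsection{Compactness}

\begin{lem}\label{confine}
Let $B\subset\bC$ be an open disc centred at $0$. Suppose that on $W^{-1}(B)$ the almost complex structure is standard and $W$ maps each Lagrangian into its ray. Then an admissible strip or triangle $\varphi$ whose corners lie outside $W^{-1}(B)$ is disjoint from $W^{-1}(B)$.
\end{lem}

\begin{proof}
View $\psi=W\circ\varphi$ as a continuous function on the closed disc. It is holomorphic at the interior points of $\psi^{-1}(B)$. It is not constant on any component of $\psi^{-1}(B)$, since such a component would be open and closed without containing the corners. So $\psi$ is an open map on the interior part of $\psi^{-1}(B)$.

If this set is nonempty, the image of $\psi$ contains a point $b\in B$ lying on none of the rays. The image is compact and misses $0$, so it has a first point on the segment from $0$ to $b$. That point is on none of the rays, so its preimages are interior points. This contradicts openness.
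\end{proof}

The maximum principle for the plurisubharmonic function $|u|^2$ keeps curves away from infinity. Admissible curves thus stay in a compact subset of $N\setminus M$, and (F1) and (F2) apply to them.

\begin{lem}\label{cobordism}
Let $(L_0^s,L_1^s,L_2^s)$, $s\in[0,1]$, be a smooth family of triples of admissible Lagrangian balls, independent of $s$ near their boundaries, with a continuous choice of lifts to $\bC^n$. Suppose that for each $s$ any two of the lifts meet in exactly one point over $N\setminus M$, and that this point is transverse and of degree $0$. Orient the orientation lines of these points continuously in $s$. Then the signed count of admissible triangles with boundary on the three lifts is the same for $s=0$ and $s=1$.
\end{lem}

\begin{proof}
The corners move continuously, so Lemma \ref{confine} applies with one disc $B$ for all $s$. By Stokes' theorem the energy depends only on $s$, and it does so continuously. So (F1) bounds the derivatives of the triangles. Every point of the domain is within bounded distance of its boundary, and therefore the lifted triangles stay in a compact subset of $\bC^n$.

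A strip which broke off would have both ends at the unique intersection point of two lifts over $N\setminus M$, and hence would have zero energy. So there is no breaking, and the parametrized moduli space is compact.

Nonconstant triangles are regular for a generic path of almost complex structures. Constant ones are always regular. Indeed, an element $\zeta$ of the kernel of the linearized operator is a decaying holomorphic map into a symplectic vector space with linear Lagrangian boundary conditions. Its energy $\int\zeta^*\omega$ vanishes by Stokes' theorem, so $\zeta=0$, and the operator is onto because its index is $0$. By (F2) the moduli space is a compact oriented cobordism between the two counts.
\end{proof}

\subsection{Gradings and signs}\label{signs}
For a smooth function $f$ on a closed ball $D\subset\bR^n$, put
\[ \widetilde\Gamma(f)=\{u-i\nabla f(u):u\in D\}\subset\bC^n, \]
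and let $\Gamma(f)$ be its image in $N$. The lifts of $\Gamma(f)$ are the graphs $\widetilde\Gamma(f-2\pi\ip m\cdot)$ with $m\in\bZ^n$. The isotopy $\Gamma(sf)$ carries the standard grading and spin structure of the zero section to $\Gamma(f)$.

Suppose that $\Gamma(f_0)$ and $\Gamma(f_1)$ meet over a point where the Hessians are $S_0$ and $S_1$. The intersection is transverse if $S_1-S_0$ is nonsingular, and its degree is then the Morse index of $S_1-S_0$; see \cite[Example 2.10]{SeiGL}. In particular the degree is $0$ if $S_0<S_1$.

\begin{lem}\label{sign}
There is a unique continuous orientation of the orientation lines of all pairs $S_0<S_1$ such that the constant triangle at a triple intersection with $S_0<S_1<S_2$ has sign $+1$.
\end{lem}

\begin{proof}
The pairs $S_0<S_1$ form a convex set, so there are exactly two continuous orientations. The triples $S_0<S_1<S_2$ also form a convex set, and the space of almost complex structures is connected. Since the constant triangle is always regular, its sign is the same for all triples. Reversing the chosen orientation affects three corners, and so reverses this sign.
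\end{proof}

We use these orientations throughout. Gradings, spin structures, lifts and orientations are all carried along Hamiltonian isotopies. Lemma \ref{sign} therefore also applies to the images of graphs under such an isotopy.

\section{Twisting along the faces of $Q$}\label{tropical}

The gradient of $|y|^2/2$ maps each facet of $Q$ to itself. We need a function whose gradient maps a whole neighbourhood of each facet into that facet. We obtain it by giving the faces weights which decrease rapidly with their dimension. This is a convex counterpart of the nested neighbourhoods of \cite[Section 5.2]{Ab06}; weights are used in a similar way in mesh generation \cite{CDR}.

\begin{lem}\label{twist}
There is a smooth convex function $h\colon\bR^n\to\bR$ such that $\nabla h\in Q$ everywhere and, for each $v\in A$, $\nabla h\in Q_v$ on a neighbourhood of $Q_v$.
\end{lem}

\begin{proof}
Let $F$ range over the nonempty faces of $Q$, including $Q$ itself. Put $r_{-1}=1$. For $k=0,\dots,n$ in turn, choose $0<r_k<r_{k-1}/2$ so small that for every $k$-dimensional face $F$, every $v\in A$ and every $y\in Q_v$,
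\begin{equation}\label{weights}
d(y,F)^2\le r_k\quad\Longrightarrow\quad d(y,F\cap Q_v)^2<r_{k-1}/2 .
\end{equation}
Here $d(y,\emptyset)=\infty$. The choice is possible because the points of $Q_v$ violating the second inequality form a compact set disjoint from $F$. Define
\[ h_0(y)=\max_F\,\max_{p\in F}\Bigl(\ip py-\tfrac12|p|^2+\tfrac12r_{\dim F}\Bigr)
=\tfrac12|y|^2+\tfrac12\max_F\bigl(r_{\dim F}-d(y,F)^2\bigr). \]
The first expression shows that $h_0$ is convex and Lipschitz. It also shows that, wherever $h_0$ is differentiable, its gradient is a maximizing point $p$, and so lies in a maximizing face.

Let $y\in Q_v$, and let $F$ be a maximizing face, of dimension $k$. Comparison with the face $Q$ gives $r_k-d(y,F)^2\ge r_n>0$. Suppose that $F\not\subset Q_v$. By \eqref{weights}, $F'=F\cap Q_v$ is then a nonempty face of dimension less than $k$, and
\[ r_{\dim F'}-d(y,F')^2>r_{k-1}/2>r_k, \]
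contradicting maximality. Hence every maximizing face lies in $Q_v$. By continuity, this remains true for $y$ near $Q_v$.

Let $h$ be the convolution of $h_0$ with a nonnegative bump function of integral one and small support. Its gradient is an average of gradients of $h_0$, and $Q$ and $Q_v$ are convex, so $h$ has the required properties.
\end{proof}

\section{Tropical localization}\label{local}

\subsection{Construction}
Fix a point $y_0$ in the interior of $Q$. In this section $c$ and $C$ denote positive constants independent of $t$, and $o(1)$ refers to $t\to\infty$. Choose neighbourhoods $U_v$ of the facets $Q_v$ so small that:
\begin{itemize}
\item on $U_v$ we have $\nabla h\in Q_v$ and $\ip v{y-y_0}\ge c$;
\item whenever some of the $U_v$ have a common point, so do the corresponding facets.
\end{itemize}
In the second case the corresponding vectors $v$ are linearly independent, because $X$ is smooth. Choose smooth functions $\chi_v\colon\bR^n\to[0,1]$ with compact support in $U_v$ and equal to $1$ near $Q_v$.

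Put $\tau=\log t$ and
\[ \ell_v(u)=\ip vu-\tau a_v,\qquad g_v(u)=\chi_v(u/\tau)\,e^{\ell_v(u)}, \]
so that $|t^{-a_v}z^v|=e^{\ell_v}$. The localized potential and its interpolation with $W$ are
\[ W_0=-1+\sum_vg_v(u)\,e^{i\ip v\theta},\qquad W_s=(1-s)W_0+sW\quad(0\le s\le1). \]
We also need the function $G=\sum_vg_v$ and the vector field $V=\sum_vg_v\,v$ on $\bR^n$. Write $V(f)=\ip V{\nabla f}$.

Let $P_k=\{u:\ell_v(u)\le k\text{ for all }v\}$, and let $R_k\subset N$ be its preimage. These sets are compact, and $P_0=\tau Q$. Our sign convention is
\[ X_K(f)=\{f,K\}=\ip{\partial_uf}{\partial_\theta K}-\ip{\partial_\theta f}{\partial_uK}. \]

\begin{lem}\label{estimate}
For large $t$ the following hold on $R_3$.
\begin{enumerate}
\item[(i)] $\|W-W_0\|_{C^1}\le Ct^{-c}$, $\ |\nabla G-V|\le Ct^{-c}$, $\ |dW_s|\le C$ and $|V|\ge cG$.
\item[(ii)] $\{\re W_s,\im W_s\}\ge c$ at every zero of $W_s$.
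\end{enumerate}
\end{lem}

\begin{proof}
The polytopes $P_3/\tau$ shrink to $Q$ as $t\to\infty$. So for large $t$ and $u\in P_3$, either $\chi_v=1$ near $u/\tau$, or else $\ell_v(u)\le-c\tau$. In the second case the monomial $t^{-a_v}z^v$ and its derivative are $O(t^{-c})$. In both cases they are bounded. This gives the first three estimates.

At any point, the vectors $v$ with $g_v\ne0$ are linearly independent. Hence
\[ \Bigl|\sum_vg_ve^{i\ip v\theta}v\Bigr|\ge cG\ge c\,|W_0+1|, \]
and taking $\theta=0$ completes the proof of (i).

The vector on the left is $\partial W/\partial w+o(1)$, and $W_0=o(1)$ at a zero of $W_s$. So $|\partial W/\partial w|\ge c/2$ at such a point. Finally, (i) and the Cauchy--Riemann equations give $\{\re W_s,\im W_s\}=|\partial W/\partial w|^2+o(1)$.
\end{proof}

\subsection{Moser's argument}
Admissibility depends only on the zero set of the potential and on its argument nearby. Both can be preserved exactly.

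\begin{prop}\label{moser}
For large $t$ there is a compactly supported Hamiltonian isotopy $\Psi_s$ of $N$ whose time-one map $\Psi$ has the following properties at every $z\in R_0$.
\begin{enumerate}
\item[(i)] $W(\Psi(z))=0$ if and only if $W_0(z)=0$. In that case $dW\ne0$ at $\Psi(z)$.
\item[(ii)] If $|W_0(z)|$ is small enough, then $W(\Psi(z))$ is a positive multiple of $W_0(z)$.
\end{enumerate}
Moreover, $\Psi$ preserves the positive real locus $\{\theta=0\}$.
\end{prop}

\begin{proof}
Write $W_s=\xi+i\eta$, $b=\{\xi,\eta\}$ and $\dot W=W-W_0$. By Lemma \ref{estimate}, $b\ge c$ near the zeros of $W_s$ in $R_3$. There the horizontal lift of $a\in\bC$ is
\[ Y_a=b^{-1}\bigl((\re a)X_\eta-(\im a)X_\xi\bigr),\qquad Y_a(W_s)=a. \]
Let $E=b^{-1}(\xi X_\eta-\eta X_\xi)$ be the lift of the radial vector field. For any function $K$,
\begin{equation}\label{bracket}
\im\bigl(\overline{W_s}\,X_K(W_s)\bigr)=\xi\{\eta,K\}-\eta\{\xi,K\}=-b\,E(K).
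\end{equation}

Take $\epsilon\in(0,1)$ small, depending on $t$, and let $z\in R_2$ satisfy $|W_s(z)|\le2\epsilon$. For $0\le r\le 1$, let $z_r\in R_3$ be the solution of $\partial_rz_r=Y_{W_s(z)}$ with $z_1=z$. Thus $W_s(z_r)=rW_s(z)$. Define the smooth function
\[ K_s(z)=\int_0^1\frac{\im\bigl(\overline{W_s(z)}\,\dot W(z_r)\bigr)}{b(z_r)}\,dr . \]
Since $(z_r)_{r'}=z_{rr'}$, the value $K_s(z_r)$ is the same integral taken over $[0,r]$. Differentiating at $r=1$ gives $b\,E(K_s)=\im(\overline{W_s}\,\dot W)$.

By \eqref{bracket}, the function $Z=\dot W+X_{K_s}(W_s)$ therefore satisfies $\xi\im Z=\eta\re Z$. As $\xi$ and $\eta$ are part of a coordinate system, $\re Z$ is divisible by $\xi$, and we obtain
\begin{equation}\label{lambda}
\dot W+X_{K_s}(W_s)=\lambda\,W_s
\end{equation}
for a smooth real function $\lambda$ of $(s,z)$.

Next we cut off. The formula for $K_s$ and Lemma \ref{estimate} give $|K_s|\le o(1)|W_s|$. Hence $|dK_s|=o(1)$ on the zero set of $W_s$, and also wherever $|W_s|\le2\epsilon$ if $\epsilon$ is small enough. Fix a smooth function $\sigma\colon\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ near $[2,\infty)$. Let $\Psi_s$ be the flow of the compactly supported Hamiltonian
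\[ K_s\cdot\sigma(|W_s|/\epsilon)\prod_v\sigma(\ell_v). \]
The cutoff has derivative $O(1/\epsilon)$, while $|K_s|\le o(1)\epsilon$ on its support. So the flow has speed $o(1)$. For large $t$, a trajectory starting at $z\in R_0$ thus stays in the interior of $R_1$.

By \eqref{lambda}, the function $y(s)=W_s(\Psi_s(z))$ then satisfies $y'=\lambda y$ whenever $|y|<\epsilon$, with $\lambda$ real and bounded. So $y$ vanishes either identically or nowhere, and $y(1)$ is a positive multiple of $y(0)$ if $|y(0)|$ is small. With Lemma \ref{estimate}(ii), this proves (i) and (ii).

Finally, $W_s(\bar z)=\overline{W_s(z)}$, so the Hamiltonian is odd in $\theta$. It therefore vanishes on the Lagrangian $\{\theta=0\}$, and its flow preserves this Lagrangian.
\end{proof}

\subsection{The zero section}
Put $u_0=\tau y_0$, $q(u)=\frac12|u-u_0|^2$ and $D=\{u\in P_3:G(u)\le1\}$.

\begin{lem}\label{ball}
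For large $t$, the set $D$ is a smooth closed ball contained in $P_0$, with $u_0$ in its interior. We have $G<1$ in the interior of $D$. On $\partial D$ we have $G=1$, $V(G)>0$ and $V(q)>0$.
\end{lem}

\begin{proof}
Where $G=1$ in $P_3$, we have $V(q)=\sum g_v\ip v{u-u_0}\ge c\tau$ and $|u-u_0|\le C\tau$. By Lemma \ref{estimate}(i), it follows that $V(G)>0$ and $\ip{\nabla G}{u-u_0}>0$ at these points. Now $G(u_0)=0$, and $G\ge1$ on $\partial P_0$. So along each ray from $u_0$, the function $G$ takes the value $1$ exactly once within $P_3$. It does so transversely, at a point of $P_0$.
\end{proof}

We fix a large $t$ from now on. Since $|W_0+1|\le G$,
\begin{equation}\label{left}
\re W_0<0\quad\text{over the interior of }D.
\end{equation}

\section{The admissible Lagrangians $\cL(j)$}\label{lagrangians}

\subsection{Rotating the boundary}
For small $\epsilon>0$, split $D$ into a smaller ball $D'=\{u\in D:G\le1-\epsilon\}$ and a collar $D''=\{u\in D:G\ge1-\epsilon\}$ on which $V(G)>0$ and $V(q)>0$.

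\begin{lem}\label{rotate}
If $\epsilon$ and $\alpha_0\in(0,1)$ are small enough, there is a smooth family of functions $k_\alpha\colon D''\to\bR$, $0\le\alpha\le\alpha_0$, with $k_0=0$, such that:
\begin{enumerate}
\item[(i)] $\nabla k_\alpha=0$ on $\partial D$, and $W_0(u,-\nabla k_\alpha(u))\in\gamma_\alpha$ for all $u\in D''$;
\item[(ii)] $V(\partial_\alpha k_\alpha)>0$ on $D''\setminus\partial D$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the first order equation
\begin{equation}\label{HJ}
\im\bigl(e^{-i\alpha}W_0(u,-\nabla k)\bigr)=0,\qquad k=0\text{ and }\nabla k=0\text{ on }\partial D.
\end{equation}
The Cauchy data satisfy the equation, because $W_0(u,0)=G-1$. They are noncharacteristic: the derivative of the left side with respect to $\nabla k$ is $-(\cos\alpha)V$ there, and $V$ is transverse to $\partial D$. The method of characteristics \cite[Section 3.2]{Evans} gives a unique solution $k_\alpha$ on a collar, depending smoothly on $\alpha\in[-1,1]$. Uniqueness gives $k_0=0$, and \eqref{left} gives (i).

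The function $V(\partial_\alpha k_\alpha)$ vanishes on $\partial D$, so it equals $(1-G)\mu_\alpha$ with $\mu_\alpha$ smooth in $\alpha$ and $u$. Differentiating \eqref{HJ} at $\alpha=0$ gives $(1-G)-V(\partial_\alpha k_\alpha)=0$, that is, $\mu_0=1$. Hence $\mu_\alpha>0$ for small $\alpha$.
\end{proof}

\subsection{A convex cone of functions}\label{cone}
Let $\cC$ be the set of smooth functions $f\colon D\to\bR$ such that
\[ \operatorname{Hess}f>0\ \text{ on }D',\qquad V(f)>0\ \text{ on }D''\setminus\partial D. \]
It is closed under sums and under multiplication by positive constants.

Fix a cutoff $\rho\colon D\to[0,1]$ which is a nonincreasing function of $G$, equal to $1$ near $D'$ and to $0$ near $\partial D$. For a function $f$ on $D''$ and a constant $a\ge\max_{D''}(q-f)$, put
\begin{equation}\label{hat}
\hat f=\rho\,(q-a)+(1-\rho)f .
\end{equation}

\begin{lem}\label{wells}
\begin{enumerate}
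\item[(i)] Every $f\in\cC$ has exactly one critical point in the interior of $D$. It lies in $D'$ and is a nondegenerate minimum.
\item[(ii)] If $V(f)>0$ on $D''\setminus\partial D$, then $\hat f\in\cC$. The function $\hat f$ agrees with $f$ near $\partial D$, and its interior critical point is $u_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) There are no critical points in $D''\setminus\partial D$, and those in $D'$ are nondegenerate minima. On $\partial D'$ we have $\ip V{\nabla f}>0$, so $\nabla f$ is homotopic through nonvanishing fields to the outward field $V$. By the Poincar\'e--Hopf theorem the number of minima is $\chi(D')=1$.

(ii) On $D'$ we have $\hat f=q-a$. On $D''\setminus\partial D$ we have
\[ V(\hat f)=\rho V(q)+(1-\rho)V(f)+V(\rho)\,(q-a-f)>0, \]
because both factors in the last term are nonpositive.
\end{proof}

\subsection{Construction of $\cL(j)$}
Take a constant $a$ with $a\ge\max_{D''}(q-\partial_\alpha k_\alpha)$ for all $\alpha\in[0,\alpha_0]$, and put
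\[ \kappa_\alpha=\rho\,\alpha(q-a)+(1-\rho)k_\alpha . \]
Then $\partial_\alpha\kappa_\alpha\in\cC$ by Lemmas \ref{rotate}(ii) and \ref{wells}(ii). Integrating, and decreasing $\alpha_0$ if necessary, we obtain for $0\le\alpha<\beta\le\alpha_0$
\begin{equation}\label{kappa}
\kappa_\beta-\kappa_\alpha\in\cC,\qquad |\ip v{\nabla(\kappa_\beta-\kappa_\alpha)}|<2\pi\quad\text{for all }v\in A.
\end{equation}

Let $H(u)=2\pi\tau\,h(u/\tau)$. It is convex, and by Lemma \ref{twist} and the choice of $U_v$,
\begin{equation}\label{H}
\ip v{\nabla H}\le2\pi a_v,\quad\text{with equality wherever }g_v\ne0.
\end{equation}

\begin{defin}
For $j\ge0$ and $0\le\alpha\le\alpha_0$, put
\[ \cL_\alpha(j)=\Psi\bigl(\Gamma(jH+\kappa_\alpha)\bigr),\qquad \cL(j)=\cL_0(j)=\Psi\bigl(\Gamma(jH)\bigr). \]
\end{defin}

\begin{lem}\label{admissible}
If $f\colon D\to\bR$ agrees with $jH+\kappa_\alpha$ near $\partial D$, then $\Psi(\Gamma(f))$ is admissible with angle $\alpha$.
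\end{lem}

\begin{proof}
It is a Lagrangian ball, hence exact. By \eqref{H} and the integrality of $a_v$, translating $\theta$ by $\nabla H$ does not change $W_0$. So near $\partial D$ we have $W_0(u,-\nabla f)=W_0(u,-\nabla k_\alpha)$, which lies in $\gamma_\alpha$ and vanishes on $\partial D$. By \eqref{left}, $W_0$ has no other zeros on $\Gamma(f)$. Since $\Gamma(f)\subset R_0$, Proposition \ref{moser} transfers these statements to $W$ on $\Psi(\Gamma(f))$.
\end{proof}

Thus $\cL_\alpha(j)$ is an isotopy of $\cL(j)$ through admissible Lagrangians with fixed boundary. The pair $(\cL_\alpha(j),\cL_\beta(k))$ is positive when $\alpha<\beta$, and so it computes $HF^*(\cL(j),\cL(k))$.

\begin{rem}\label{compare}
This remark is not used in the proof. Since $\Psi$ preserves $\{\theta=0\}$ and $W$ is convex there, $\cL$ is the convex body $\{z\in\bR_{>0}^n:W(z)\le0\}$.

Near $Q$, the cutoffs of \cite[Section 4]{Ab06} are of the kind we allow, once their parameter is small. In \cite[Section 5.1]{Ab06}, $\cL(j)$ is specified up to isotopy through admissible Lagrangians as an admissible section over $D$ with a lift whose boundary satisfies $\ip v\theta=-2\pi ja_v$ wherever $g_v\neq0$. By \eqref{H}, $\Gamma(jH)$ is such a section.
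\end{rem}

\subsection{Computing Floer groups and products}
Let $\widetilde\cL_\alpha(j,m)$ be the lift of $\cL_\alpha(j)$ that corresponds to the function $jH+\kappa_\alpha-2\pi\ip m\cdot$. A point of $\cL_\alpha(j)\cap\cL_\beta(k)$ has a unique lift to $\widetilde\cL_\alpha(j,0)$, and this lift lies on $\widetilde\cL_\beta(k,m)$ for a unique $m\in\bZ^n$. We call $m$ the \emph{weight} of the point.

\begin{prop}\label{groups}
Let $j\le k$ and $\alpha<\beta$. The complex $CF^*(\cL_\alpha(j),\cL_\beta(k))$ has exactly one generator $e_m$ of each weight $m\in(k-j)Q\cap\bZ^n$, and no other generators. Each $e_m$ is a transverse intersection point of degree $0$.
\end{prop}

\begin{proof}
Put $d=k-j$. The generators of weight $m$ correspond to the critical points, in the interior of $D$, of
\begin{equation}\label{difference}
p_m=\bigl(dH-2\pi\ip m\cdot\bigr)+(\kappa_\beta-\kappa_\alpha).
\end{equation}
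Here $dH$ means the multiple $d\cdot H$. If $m\notin dQ$, then $\ip vm\ge da_v+1$ for some $v\in A$. By \eqref{kappa} and \eqref{H}, $\ip v{\nabla p_m}<0$ on all of $D$, so there is no critical point.

If $m\in dQ$, the first bracket in \eqref{difference} is convex, and by \eqref{H} its derivative along $V$ is
\[ 2\pi\sum_vg_v\,\bigl(da_v-\ip vm\bigr)\ge0 . \]
The second bracket lies in $\cC$, so $p_m\in\cC$. Lemma \ref{wells}(i) gives exactly one critical point, and it has Morse index $0$.
\end{proof}

The differential therefore vanishes. With the orientations of Lemma \ref{sign}, the $e_m$ form a basis of Floer cohomology.

\begin{prop}\label{product}
Let $j_0\le j_1\le j_2$ and $\alpha_1<\alpha_2<\alpha_3$ with all angles in $[0,\alpha_0]$, and put $L_0=\cL_{\alpha_1}(j_0)$, $L_1=\cL_{\alpha_2}(j_1)$, $L_2=\cL_{\alpha_3}(j_2)$. The cup product $CF^0(L_0,L_1)\otimes CF^0(L_1,L_2)\to CF^0(L_0,L_2)$ is
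\[ e_m\otimes e_{m'}\mapsto e_{m+m'} . \]
\end{prop}

\begin{proof}
A triangle with inputs $e_m$ and $e_{m'}$ lifts uniquely to $\bC^n$ with boundary on
\[ \widetilde\cL_{\alpha_1}(j_0,0),\qquad\widetilde\cL_{\alpha_2}(j_1,m),\qquad\widetilde\cL_{\alpha_3}(j_2,m+m'). \]
So its output is $e_{m+m'}$, and we must show that the signed count of such triangles is $1$.

By the proof of Proposition \ref{groups}, the three lifts correspond to functions $f$, $f+p$ and $f+p+p'$ with $p,p'\in\cC$. Form $\hat p$ and $\hat p'$ as in \eqref{hat}, and put
\[ p_s=(1-s)p+s\hat p,\qquad p'_s=(1-s)p'+s\hat p'\qquad(0\le s\le1). \]
These functions are independent of $s$ near $\partial D$. By Lemma \ref{admissible}, the functions $f$, $f+p_s$ and $f+p_s+p'_s$ therefore define a family of triples of admissible Lagrangians, with chosen lifts.

The three differences $p_s$, $p'_s$ and $p_s+p'_s$ lie in $\cC$ for all $s$. By Lemma \ref{wells}(i), any two of the lifts meet exactly once over $N\setminus M$, at a point where the difference has positive definite Hessian. So Lemma \ref{cobordism} applies, with the orientations of Lemma \ref{sign}, and we may count at $s=1$.

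At $s=1$ all three differences have their critical point at $u_0$, so the three corners coincide. The boundary of a lifted triangle then consists of three loops, each contained in a Lagrangian ball. By Stokes' theorem the triangle has zero energy and is constant. The constant triangle is admissible and regular, and its sign is $+1$ by Lemma \ref{sign}.
\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Theorem \ref{main}]
As the angles $\alpha<\beta$ vary, the generators $e_m$ move continuously and remain transverse. This identifies the groups computed with different angles, together with their bases. By Proposition \ref{product}, the same identification is given by multiplication with the degree $0$ generators $e_0\in CF^0(\cL_\alpha(j),\cL_{\alpha'}(j))$.

Let $\Phi(u,\theta)=(u,\theta-\nabla H(u))$ be the time-one flow of $H$. The twist $\Psi\Phi\Psi^{-1}$ takes $\cL_\alpha(j)$ to $\cL_\alpha(j+1)$. It preserves weights. It also preserves the orientations of Lemma \ref{sign}, because it adds the same matrix to both Hessians at an intersection point. Its $j$th power thus induces the isomorphism
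\[ HF^0(\cL,\cL(k))\cong HF^0(\cL(j),\cL(j+k)),\qquad e_m\mapsto e_m . \]
The multiplication on $\bigoplus_{j\ge0}HF^0(\cL,\cL(j))$ is this isomorphism followed by the cup product
\[ HF^0(\cL,\cL(j))\otimes HF^0(\cL(j),\cL(j+k))\to HF^0(\cL,\cL(j+k)). \]

By Proposition \ref{groups}, $HF^*(\cL,\cL(j))$ is concentrated in degree $0$, with basis $\{e_m:m\in jQ\cap\bZ^n\}$. By Proposition \ref{product}, $e_m\cdot e_{m'}=e_{m+m'}$. Hence the multiplication is associative, and $e_m\mapsto[m]$ is an isomorphism of graded algebras onto \eqref{ring}. It is canonical, since each generator is singled out by its weight and its sign is fixed by Lemma \ref{sign}.
\end{proof}

\end{document}
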